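\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sp}{\mathcal S}
\newcommand{\s}{\mathbf s}
\newcommand{\e}{\mathbf e}
\newcommand{\vn}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Ground states of magnetized spinor Bose-Einstein condensates in the cyclic phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
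\maketitle

\begin{abstract}
The ground states of a trapped spin-2 Bose-Einstein condensate with prescribed nonzero magnetization are known in the ferromagnetic and nematic phases, but the cyclic phase $c_1,c_2>0$ has been left open. We prove that for $c_2\ge5c_1$ and positive magnetization the ground state is, in every trap, unique up to phases and of the form $(\psi_2,0,0,\psi_{-1},0)$. The constant $5$ is optimal. In a harmonic trap the same conclusion holds at every point of the cyclic phase once the number of atoms is large. In a fixed trap a phase transition occurs as $c_2$ decreases, and for small $c_2>0$ the ground state has the form $(\psi_2,0,0,0,\psi_{-2})$. The results extend to the three-coupling model of any integer spin $f\ge2$. The main tool is a nonlinear redistribution of mass among the components that does not increase the kinetic energy.
\end{abstract}

\tableofcontents

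\section{Introduction}

A spin-2 Bose-Einstein condensate (BEC) has five components and two spin-dependent couplings, the spin-exchange coupling $c_1$ and the singlet-pairing coupling $c_2$. According to their values it is ferromagnetic, nematic or cyclic \cite{CYH,UK,KU}. The cyclic phase is the quadrant $c_1,c_2>0$. For a uniform gas with prescribed magnetization this phase is highly degenerate: there are continuous families of ground states that are not related by any symmetry \cite{UK,BTY}. The question is which state is selected when the gas is placed in a trap.

In the other two phases the answer is known. Ferromagnetic ground states are a scalar function times a constant spinor, so that the single-mode approximation is exact. Magnetized nematic ground states have only the components $\psi_{\pm2}$. Both results can be found in Section 5 of the review of Bao and Cai \cite{BC}. The corresponding spin-1 results were proved by Lin and Chern \cite{LC1} with a linear redistribution of mass, and Wei and Zhen \cite{WZ} have recently classified ferromagnetic ground states for every integer spin. The classification in the cyclic phase is explicitly left open in \cite{BC}, and we know only of formal and numerical work on it. Gautam and Adhikari \cite{GA} argued that there are two degenerate ground states, with components $(\psi_2,\psi_{-1})$ and $(\psi_2,\psi_0,\psi_{-2})$. Bao, Tang and Yuan \cite{BTY} solved the uniform problem and computed trapped ground states numerically.

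We show that the trap removes the degeneracy and selects the state $(\psi_2,\psi_{-1})$ when $c_2$ exceeds a critical value. This value is positive in every trap, its supremum over all traps is exactly $5c_1$, and its ratio to $c_1$ tends to zero in the Thomas-Fermi limit.

\subsection{Mean-field model}

Let $f\ge2$ be an integer and $d\in\{1,2,3\}$. For a spinor $\zeta=(\zeta_f,\dots,\zeta_{-f})\in\C^{2f+1}$, the density, the spin vector and the singlet amplitude are
\[
n=|\zeta|^2,\qquad \s=(s_x,s_y,s_z)=\zeta^\dag\mathbf F\zeta,\qquad
\Theta=\sum_{j=-f}^f(-1)^{f-j}\zeta_j\zeta_{-j}.
\]
Here $\mathbf F=(F_x,F_y,F_z)$ are the spin-$f$ matrices, so that
\[
s_z=\sum_{j=-f}^f j|\zeta_j|^2,\qquad
s_+\coloneqq s_x+is_y=\sum_{j=1-f}^f\sqrt{(f+j)(f-j+1)}\;\bar\zeta_j\zeta_{j-1}.
\]
Spin rotations act unitarily on $\C^{2f+1}$, rotate $\s$, and leave $\Theta$ unchanged \cite{KU}. For $\Psi=(\psi_f,\dots,\psi_{-f}):\R^d\to\C^{2f+1}$ we evaluate these quantities pointwise and consider the energy
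\begin{equation}\label{energy}
\E_b[\Psi]=\int\Big\{|\nabla\Psi|^2+V(x)n+c_0n^2+c_1|\s|^2+b|\Theta|^2\Big\}\,dx .
\end{equation}
A \emph{ground state} is a minimizer of $\E_b$ under the constraints
\begin{equation}\label{constraints}
\mathcal N[\Psi]\coloneqq\int n\,dx=1,\qquad \mathcal M[\Psi]\coloneqq\int s_z\,dx=M .
\end{equation}
With this normalization the couplings are proportional to the number of atoms. For $f=2$, \eqref{energy} is the general spin-2 Gross-Pitaevskii energy, with
\[
b=c_2/5
\]
in the usual notation. For $f\ge3$ it is the model in which the further spin-dependent couplings are zero.

\subsubsection{Assumptions}

The following conditions are in force throughout.
\begin{enumerate}[label={(A\arabic*)}]
\item $0\le V\in L^\infty_{loc}(\R^d)$, and $V(x)\to\infty$ as $|x|\to\infty$.
\item $c_0>0$, $c_1>0$ and $b\ge0$.
\item $0<M<f$.
\end{enumerate}
Negative $M$ is covered by reversing the order of the components. The values $M=0$ and $M=f$ lead to scalar problems. In the first case a constant spinor makes both spin terms vanish, and in the second only $\psi_f$ is present.

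\subsection{Reduced models}

For $k\in\{f-1,f\}$, an \emph{$(f,-k)$ state} is a state with $\psi_j\equiv0$ for $j\ne f,-k$. Such states have $s_+=0$. Moreover,
\begin{equation}\label{thetatwo}
\Theta=0\quad\text{if }k=f-1,\qquad |\Theta|^2=n^2-s_z^2/f^2\quad\text{if }k=f .
\end{equation}
We denote by $Y$ the $(f,1-f)$ state of least energy under \eqref{constraints}. Neither $Y$ nor its energy $\E[Y]$ depends on $b$. For $0\le b<f^2c_1$, we denote by $Z_b$ the $(f,-f)$ state of least energy. Both are unique by Proposition \ref{prop:two} below. Here and later, uniqueness is meant up to a constant phase in each of the two components.

\subsection{Main theorems}

\begin{thm}\label{thm:main}
There are numbers $b_*$ and $b^*$, depending on $f,V,c_0,c_1$ and $M$, with
\[
0<b_*\le b^*<\frac f2\,c_1,
\]
such that the following statements hold.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item For $b>b^*$, $Y$ is the unique ground state.
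\item For $0\le b<b^*$, every ground state has $\Theta\not\equiv0$ and $\psi_{-f}\not\equiv0$.
\item For $0\le b<b_*$, $Z_b$ is the unique ground state.
\item For every $b\ge0$, no ground state is a scalar function times a constant spinor.
\end{enumerate}
\end{thm}

In particular, $Y$ is the unique ground state in every trap if $b\ge fc_1/2$. For large condensates in the usual traps, it is enough that $b>0$.

\begin{thm}\label{thm:TF}
Let $V$ be continuous, positive on $\R^d\setminus\{0\}$ and homogeneous of degree $p>0$. Fix $c_0,c_1,b>0$ and $0<M<f$. For all sufficiently large $N$, the energy with couplings $(Nc_0,Nc_1,Nb)$ has a unique ground state, and it is an $(f,1-f)$ state.
\end{thm}

On the other hand, the bound in Theorem \ref{thm:main} cannot be lowered.

\begin{thm}\label{thm:sharp}
Fix $d,f,c_0,c_1$ and $M$. The supremum of $b^*$ over all traps $V=|x|^2+W$ with $0\le W\in L^\infty(\R^d)$ equals $fc_1/2$.
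\end{thm}

\begin{remarks}~
\begin{itemize}
\item For $f=2$ the condition $b\ge fc_1/2>0$ reads $c_2\ge5c_1>0$. In terms of scattering lengths it is $a_4>a_2$ and $7a_0\ge5a_2+2a_4$. It holds for the cyclic example $(a_0,a_2,a_4)=(34.9,22.9,64.5)$, in Bohr radii, of \cite{GA}. The degeneracy proposed there is therefore not exact.
\item We do not identify all ground states for $b_*\le b\le b^*$. In Section \ref{sec:window} we show that in this range they can differ from both $Y$ and $Z_b$.
\end{itemize}
\end{remarks}

Section \ref{sec:prelim} treats the two reduced problems. In Section \ref{sec:red} we construct the nonlinear redistribution. The three theorems are proved in Section \ref{sec:proofs}, which ends with a discussion of the intermediate range. An algebraic inequality for spinors is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\HH$ be the space of complex functions with $\|u\|_\HH^2=\int(|\nabla u|^2+(1+V)|u|^2)\,dx<\infty$, and let $\B=\HH^{2f+1}$. We write $\A_M$ for the set of $\Psi\in\B$ satisfying \eqref{constraints}, and $\A_M^k$ for the set of $(f,-k)$ states in $\A_M$. A superscript, as in $n^\Phi$ or $s_z^\Phi$, indicates the state on which a quantity is evaluated. The standard basis of $\C^{2f+1}$ is $\e_f,\dots,\e_{-f}$. Inner products are antilinear in the first variable, and $\ip{u}{Lu}$ denotes the quadratic form of an operator $L$.

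\subsection{Basic properties}

Since $d\le3$ and $V$ is confining, $\HH$ embeds compactly in $L^2$ and in $L^4$. Hence $\E_b$ attains its minimum on $\A_M$ and on $\A_M^k$.

We use the following standard facts (see \cite[Sections XIII.12 and XIII.14]{RS}). For real $U\in L^2+L^\infty$, the operator $-\Delta+V+U$ with form domain $\HH$ is bounded below and has compact resolvent. Its lowest eigenvalue is simple and has a strictly positive eigenfunction. In particular, any nonnegative eigenfunction belongs to the lowest eigenvalue. Finally,
\begin{equation}\label{formbound}
\int|U||u|^2\,dx\le C\|U\|_{L^2}\|u\|_\HH^2,
\end{equation}
so the lowest eigenvalue depends continuously on $U\in L^2$.

\subsection{The two-component minimizers}

For $a_0,a_1>0$ and $\Psi\in\B$, put
\[
\F[\Psi]=\int\big\{|\nabla\Psi|^2+Vn+a_0n^2+a_1s_z^2\big\}\,dx .
\]
By \eqref{thetatwo}, $\E_b=\F$ on $\A_M^{f-1}$ if $(a_0,a_1)=(c_0,c_1)$, and $\E_b=\F$ on $\A_M^f$ if $(a_0,a_1)=(c_0+b,\,c_1-b/f^2)$. These are miscible two-component problems, for which uniqueness is well known (see e.g. \cite{ANS,LC2}). We need some more precise information.

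\begin{prop}\label{prop:two}
Let $k\in\{f-1,f\}$. The functional $\F$ has a unique minimizer $\Phi$ on $\A_M^k$, and we may take $\phi_f,\phi_{-k}>0$. There are $\mu,\lambda\in\R$ such that, with
\[
h=2a_1s_z^\Phi-\lambda,\qquad L_j=-\Delta+V+2a_0n^\Phi-\mu+jh,\qquad
\Q[\Psi]=\sum_{j=-f}^f\ip{\psi_j}{L_j\psi_j},
\]
the following statements hold.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item $L_f$ and $L_{-k}$ are nonnegative, with kernels spanned by $\phi_f$ and $\phi_{-k}$ respectively.
\item For every $\Psi\in\B$,
\begin{multline}\label{split}
\F[\Psi]-\F[\Phi]-\mu(\mathcal N[\Psi]-1)-\lambda(\mathcal M[\Psi]-M)\\
=\Q[\Psi]+\int\big\{a_0(n-n^\Phi)^2+a_1(s_z-s_z^\Phi)^2\big\}\,dx .
\end{multline}
\item The functions $\phi_f$ and $\phi_{-k}$ are not proportional, and $\sup h>0$. There is $c>0$ such that $\ip{u}{L_ju}\ge c\|u\|_\HH^2$ for all $u\in\HH$ and $-k<j<f$.
\item $\lambda M\ge2a_1\int(s_z^\Phi)^2\,dx>0$.
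\item $\Phi$ is continuously differentiable, and $2a_0n^\Phi\le\mu+f\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
On $\A_M^k$ the constraints say that
\[
\|\psi_f\|_{L^2}^2=\frac{k+M}{f+k}>0,\qquad \|\psi_{-k}\|_{L^2}^2=\frac{f-M}{f+k}>0 .
\]
Take a minimizer and replace its components by their moduli. If we write the multipliers of these two constraints as $\mu+f\lambda$ and $\mu-k\lambda$, the Euler-Lagrange equations are $L_f\phi_f=L_{-k}\phi_{-k}=0$. This gives positivity and (i). Identity \eqref{split} follows by expanding the squares and using $\Q[\Phi]=0$. By (i) and (ii), the components of any minimizer lie in the two kernels, which proves uniqueness.

(iii) Since $\int s_z^\Phi\,dx=M\neq0$, the function $s_z^\Phi$ is not constant, so $h\not\equiv0$. As $L_f-L_{-k}=(f+k)h$, the functions $\phi_f$ and $\phi_{-k}$ cannot be proportional. The same relation gives $\int h\phi_f\phi_{-k}\,dx=0$, and hence $\sup h>0$. For $-k<j<f$, $L_j$ is a convex combination of $L_f$ and $L_{-k}$ with positive weights. It is therefore nonnegative with trivial kernel. Its spectrum is discrete, and coercivity follows.

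(iv) By (iii) and $|\nabla|\Phi||\le|\nabla\Phi|$,
\[
0\le\ip{|\Phi|}{L_0|\Phi|}\le\sum_j\ip{\phi_j}{L_0\phi_j}=-\int hs_z^\Phi\,dx
=\lambda M-2a_1\int(s_z^\Phi)^2\,dx .
\]

(v) Elliptic regularity gives $\Phi\in W^{2,q}_{loc}$ for all finite $q$. From the equations and $\lambda>0$,
\begin{equation}\label{subharm}
\tfrac12\Delta n^\Phi\ge\big(V-\mu-f\lambda+2a_0n^\Phi\big)n^\Phi .
\end{equation}
Thus $n^\Phi$ is subharmonic outside a ball. Since $\int n^\Phi\,dx=1$, the mean value inequality shows that $n^\Phi\to0$ at infinity. Also $\mu+f\lambda>\mu+M\lambda>0$, because $\Q[\Phi]=0$. The open set $\{2a_0n^\Phi>\mu+f\lambda\}$ is therefore bounded. By \eqref{subharm} and the maximum principle it is empty.
\end{proof}

\section{Mass Redistribution}\label{sec:red}

\subsection{Linear redistribution}

Suppose that $v_i^2=\sum_j\alpha_{ij}|\psi_j|^2$ with $v_i\ge0$, where the $\alpha_{ij}\ge0$ are constants with $\sum_i\alpha_{ij}=1$. Lin and Chern \cite{LC1,LC2} showed that
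\begin{equation}\label{linear}
\sum_i|\nabla v_i|^2\le\sum_j|\nabla\psi_j|^2 .
\end{equation}
The mass of a component $j\ge1-f$ can be shared in this way between the components $f$ and $1-f$ without changing $s_z$. This is impossible for $j=-f$, which is the difficulty of the cyclic phase. Indeed, Theorem \ref{thm:main}(iii) shows that it can be favorable to populate $\psi_{-f}$. We therefore let $s_z$ increase, by an amount that depends nonlinearly on $s_+$ and $\Theta$.

\subsection{Pointwise inequalities for spinors}

\begin{lem}\label{lem:easy}
Let $\zeta\in\C^{2f+1}$ and $n'=\sum_{|j|<f}|\zeta_j|^2$. Then
\[
0\le n^2-s_z^2/f^2-|\Theta|^2\le4nn'\qquad\text{and}\qquad |\s|^2+f^2|\Theta|^2\le f^2n^2 .
\]
\end{lem}

\begin{proof}
The vector $X=(s_z/f,\Theta)\in\R\times\C$ is a sum over $j=0,\dots,f$ of contributions from the components $\zeta_{\pm j}$. The length of each contribution is at most the mass in these components, with equality for $j=f$. Hence $n-2n'\le|X|\le n$, which gives the first assertion. The second follows by rotating $\s$ to the $z$-axis.
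\end{proof}

The next inequality is the one that singles out the pair $(f,1-f)$.

\begin{lem}\label{lem:spin}
If $\zeta\in\C^{2f+1}$ satisfies $s_+=0$, then
\begin{equation}\label{spinineq}
\sum_{j=-f}^fj^2|\zeta_j|^2\le f(f-1)n+\sqrt{s_z^2+f^2|\Theta|^2}.
\end{equation}
\end{lem}

Equality holds for all $(f,-f)$ spinors, and for all $(f,1-f)$ spinors with $s_z\ge0$. The proof is given in the appendix.

\subsection{Nonlinear redistribution}

Set
\[
\kappa=\frac f2,\qquad S=\sqrt{|\s|^2+\kappa|\Theta|^2}.
\]
By Lemma \ref{lem:easy}, $|s_z|\le S\le fn$. Define $R:\C^{2f+1}\to\C^{2f+1}$ by
\begin{equation}\label{defR}
R\zeta=\sqrt{\frac{(f-1)n+S}{2f-1}}\;\e_f+\sqrt{\frac{fn-S}{2f-1}}\;\e_{1-f}.
\end{equation}
Thus $R\zeta$ is the nonnegative $(f,1-f)$ spinor with density $n(\zeta)$ and with $s_z(R\zeta)=S(\zeta)$.

\begin{prop}\label{prop:R}
The map $R$ is $1$-Lipschitz. Consequently, if $\Psi\in\B$, then $R\Psi\in\B$ and
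\[
\int|\nabla(R\Psi)|^2\,dx\le\int|\nabla\Psi|^2\,dx .
\]
\end{prop}

\begin{proof}
Regard $\C^{2f+1}$ as a Euclidean space with inner product $\re\ip\cdot\cdot$. On the open set $\mathcal U=\{0<S<fn\}$ we have
\[
R\zeta=|\zeta|(\cos\alpha\;\e_f+\sin\alpha\;\e_{1-f}),\qquad S/n=f-(2f-1)\sin^2\alpha,
\]
where $\alpha\in(0,\pi/2)$ is smooth and homogeneous of degree zero. The derivative of $R$ has norm at most $1$ on $\mathcal U$ provided that $|\nabla\alpha|\le1$ at every unit vector $\zeta\in\mathcal U$. At such a point,
\[
|\nabla(S/n)|^2=4(f-S)(f-1+S)|\nabla\alpha|^2 .
\]
Since $S$ is homogeneous of degree two, we also have $|\nabla(S/n)|^2=|\nabla S|^2-4S^2$. We must therefore prove
\begin{equation}\label{gradS}
\tfrac14|\nabla S|^2\le f(f-1)+S .
\end{equation}

After a spin rotation, $\s=(0,0,m)$ with $0\le m\le f$. Put $t=|\Theta|^2$ and $\tilde\zeta_j=(-1)^{f-j}\bar\zeta_{-j}$. Then $\nabla|\s|^2=4mF_z\zeta$ and $\nabla|\Theta|^2=4\Theta\tilde\zeta$. These two vectors are orthogonal, because
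\[
\ip{\tilde\zeta}{F_z\zeta}=\sum_j(-1)^{f-j}j\,\zeta_{-j}\zeta_j=0 .
\]
Hence $\frac14S^2|\nabla S|^2=m^2|F_z\zeta|^2+\kappa^2t$. By Lemma \ref{lem:spin} and the inequality $m\sqrt{m^2+f^2t}\le m^2+f\kappa t$,
\[
\tfrac14S^2|\nabla S|^2\le f(f-1)m^2+m^3+f\kappa mt+\kappa^2t .
\]
On the other hand, $S^2=m^2+\kappa t$, and the convexity of $x\mapsto x^{3/2}$ gives
\[
S^2\big(f(f-1)+S\big)\ge f(f-1)(m^2+\kappa t)+m^3+\tfrac32\kappa mt .
\]
The second right-hand side minus the first equals
\[
\kappa t\big(f-\tfrac32\big)(f-m)\ge0,
\]
and \eqref{gradS} is proved.

The complement of $\mathcal U$ is the zero set of the nonzero real polynomial $S^2(f^2n^2-S^2)$. So $\mathcal U$ is dense, and a segment with an endpoint in $\mathcal U$ meets the complement in finitely many points. Since $R$ is continuous, it is $1$-Lipschitz along such segments, and then everywhere by density. The last assertion follows from $|R\Psi|=|\Psi|$ and the characterization of $H^1$ by difference quotients.
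\end{proof}

\section{The Ground States in the Cyclic Phase}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Define
\[
b^*=\inf\{b\ge0\;|\;Y\text{ is a ground state of }\E_b\}.
\]
Let $\mu,\lambda,h,L_j$ and $\Q$ be the objects that Proposition \ref{prop:two} associates with $Y$, and put $H=\sup h$. Then $\lambda>0$ and $0<H<\infty$. We proceed through five claims.

\begin{claim}\label{c1}
$Y$ is the unique ground state whenever $b>\kappa c_1H/(\lambda+H)$. In particular,
\begin{equation}\label{upper}
b^*\le\kappa c_1\frac{H}{\lambda+H}<\kappa c_1 .
\end{equation}
\end{claim}

\begin{proof}
Let $\beta=\min(c_1,b/\kappa)>0$. Since $2c_1s_z^Y\le\lambda+H$, the assumption on $b$ gives
\begin{equation}\label{weight}
2(c_1-\beta)s_z^Y\le(1-\beta/c_1)(\lambda+H)<\lambda .
\end{equation}
For arbitrary $\Psi\in\B$ put $\delta=s_z-s_z^Y$, $\omega=S-s_z\ge0$, and
\[
\mathcal D[\Psi]=\E_b[\Psi]-\E[Y]-\mu(\mathcal N[\Psi]-1)-\lambda(\mathcal M[\Psi]-M).
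\]
By \eqref{split},
\begin{equation}\label{D}
\mathcal D[\Psi]=\Q[\Psi]+\int\big\{c_0(n-n^Y)^2+c_1\delta^2+c_1|s_+|^2+b|\Theta|^2\big\}\,dx .
\end{equation}
Passing from $\Psi$ to $R\Psi$ preserves $n$, raises $s_z$ by $\omega$, and does not increase the kinetic energy. Since $L_f,L_{1-f}\ge0$,
\[
\Q[\Psi]\ge\Q[R\Psi]-\int h\omega\,dx\ge-\int h\omega\,dx .
\]
Moreover,
\[
c_1|s_+|^2+b|\Theta|^2\ge\beta(S^2-s_z^2)=\beta\omega(\omega+2\delta+2s_z^Y).
\]
Inserting these two bounds and $h=2c_1s_z^Y-\lambda$ in \eqref{D}, we find
\begin{multline*}
\mathcal D[\Psi]\ge\int\Big\{c_0(n-n^Y)^2+(c_1-\beta)\delta^2+\beta(\delta+\omega)^2\\
+\big[\lambda-2(c_1-\beta)s_z^Y\big]\omega\Big\}\,dx .
\end{multline*}
Every term is nonnegative by \eqref{weight}. Thus $\mathcal D\ge0$ on $\B$, and $Y$ is a ground state.

Now let $\Psi$ be any ground state. Then $\mathcal D[\Psi]=0$, so $\omega=\delta=0$ and $n=n^Y$. From $\omega=0$ we get $s_+=\Theta=0$. Hence all the squares in \eqref{D} vanish at $\Psi$, and so do their first variations. As $\Psi$ minimizes $\mathcal D$ on all of $\B$, it follows that $L_j\psi_j=0$ for every $j$. By Proposition \ref{prop:two}, $\psi_j\equiv0$ for $1-f<j<f$, and $\psi_f$ is a multiple of a positive function. This multiple is nonzero because $M>0$. Then $0=\Theta=2\psi_f\psi_{-f}$ gives $\psi_{-f}\equiv0$. So $\Psi\in\A_M^{f-1}$, and $\Psi=Y$ up to phases.
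\end{proof}

The energy of a state with $\Theta\equiv0$ does not depend on $b$. Claim \ref{c1} with $b=\kappa c_1$ therefore yields, for every $b\ge0$:
\begin{equation}\label{thetazero}
Y\text{ is the unique minimizer of }\E_b\text{ on }\{\Psi\in\A_M\;|\;\Theta\equiv0\}.
\end{equation}

\begin{claim}\label{c2}
For $b>b^*$, $Y$ is the unique ground state.
\end{claim}

\begin{proof}
We use monotonicity in the parameter, as is done for the Zeeman term in \cite{LC2}. Choose $b'<b$ for which $Y$ is a ground state. If $\Psi$ is a ground state of $\E_b$, then
\[
\E[Y]\ge\E_b[\Psi]=\E_{b'}[\Psi]+(b-b')\int|\Theta|^2\,dx\ge\E[Y]+(b-b')\int|\Theta|^2\,dx .
\]
Hence $\Theta\equiv0$, and \eqref{thetazero} applies.
\end{proof}

\begin{claim}\label{c3}
For $0\le b<b^*$, every ground state has $\Theta\not\equiv0$ and $\psi_{-f}\not\equiv0$.
\end{claim}

\begin{proof}
A ground state has $\E_b[\Psi]<\E[Y]$, so $\Theta\not\equiv0$ by \eqref{thetazero}. By \eqref{D} it also has $\Q[\Psi]<0$. Since $L_j\ge0$ for $j\ge1-f$, this requires $\psi_{-f}\not\equiv0$.
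\end{proof}

\begin{claim}\label{c4}
There is $b_*>0$ such that $Z_b$ is the unique ground state for $0\le b<b_*$. In particular, $b_*\le b^*$.
\end{claim}

\begin{proof}
Let $\mu_b,\lambda_b$ and $L_j^b$ be associated with $Z_b$ by Proposition \ref{prop:two}, where $a_0=c_0+b$ and $a_1=c_1-b/f^2$. We have
\[
\E_0[Z_b]\le\E_b[Z_b]\le\E_b[Z_0]=\E_0[Z_0]+O(b).
\]
By \eqref{split} for $\Phi=Z_0$, it follows that $n^{Z_b}\to n^{Z_0}$ and $s_z^{Z_b}\to s_z^{Z_0}$ in $L^2$ as $b\to0$. The numbers $\mu_b\pm f\lambda_b$ are the lowest eigenvalues of $-\Delta+V+2a_0n^{Z_b}\pm2fa_1s_z^{Z_b}$, so they converge to $\mu_0\pm f\lambda_0$. By \eqref{formbound} and Proposition \ref{prop:two}(iii) for $Z_0$, there is $c>0$ such that
\[
\ip{u}{L_j^bu}\ge c\|u\|_\HH^2\qquad\text{for }|j|<f\text{ and all small }b .
\]

Let $\Psi$ be a ground state of $\E_b$. By Lemma \ref{lem:easy},
\begin{align*}
\E_b[\Psi]&=\F[\Psi]+\int\big\{c_1|s_+|^2-b\big(n^2-s_z^2/f^2-|\Theta|^2\big)\big\}\,dx\\
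&\ge\F[\Psi]-4b\int nn'\,dx .
\end{align*}
Also $c_0\|n\|_{L^2}^2\le\E[Y]$, a bound independent of $b$. Using \eqref{split} for $\Phi=Z_b$ and \eqref{formbound}, we get
\[
0\ge\E_b[\Psi]-\E_b[Z_b]\ge(c-Cb)\sum_{|j|<f}\|\psi_j\|_\HH^2 .
\]
For small $b$ this forces $\Psi\in\A_M^f$, so $\Psi=Z_b$ up to phases. Since $Y\notin\A_M^f$, $Y$ is not a ground state for such $b$.
\end{proof}

\begin{claim}\label{c5}
No ground state has the form $\phi(x)\zeta$ with a constant unit spinor $\zeta$.
\end{claim}

\begin{proof}
If $\phi\zeta\in\A_M$, then $s_z(\zeta)=M$. Let $\zeta'$ be a unit $(f,1-f)$ spinor with $s_z(\zeta')=M$. Then $\E_b[\phi\zeta]\ge\E_b[\phi\zeta']>\E[Y]$. The last inequality is strict because the components of $Y$ are not proportional.
\end{proof}

The five claims prove Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:TF}}

In view of \eqref{upper}, we have to show that $H/\lambda\to0$. This will follow from a blow-up argument and a Liouville theorem. The proof of the latter uses the classical Lyapunov function of Lotka-Volterra systems.

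\begin{lem}\label{lem:liouville}
Let $P$ be a quadratic polynomial on $\R^2$ with positive definite Hessian, and let $\xi$ be its minimizer on $[0,\infty)^2$. Let $w_1,w_2\ge0$ be bounded smooth functions on $\R^d$, and put $\rho=(w_1^2,w_2^2)$ and $U_j=\partial_jP(\rho)$. Suppose that, for $j=1,2$,
\[
\Delta w_j=U_jw_j,\qquad \int\big(|\nabla\chi|^2+U_j\chi^2\big)\,dx\ge0\quad\text{for all real }\chi\in C_c^\infty(\R^d).
\]
Then $\rho\equiv\xi$.
\end{lem}

\begin{proof}
Since $\nabla P(\xi)\cdot(\rho-\xi)\ge0$, there is $c>0$ with
\begin{equation}\label{mono}
\sum_j(\rho_j-\xi_j)U_j\ge c|\rho-\xi|^2 .
\end{equation}
Testing the equation with $\chi^2w_j$ gives $\int U_j\rho_j\chi^2\le\int\rho_j|\nabla\chi|^2$. The second assumption gives $-\xi_j\int U_j\chi^2\le\xi_j\int|\nabla\chi|^2$. Adding these and using \eqref{mono}, we see that the mean of $|\rho-\xi|^2$ over any ball of radius $r$ is at most $C/r^2$. So if $\xi_j>0$, every ball of some fixed radius contains a point where $\rho_j\ge\xi_j/2$. As $U_j$ is bounded, Harnack's inequality \cite[Theorem 8.20]{GT} then gives $\inf w_j>0$.

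Consider
\[
\Lambda=\sum_j\big\{\rho_j-\xi_j-\xi_j\log(\rho_j/\xi_j)\big\},
\]
where the logarithmic term is omitted if $\xi_j=0$. By what we have shown, $0\le\Lambda\le C|\rho-\xi|$. The equations and \eqref{mono} give
\[
\Delta\Lambda\ge2\sum_j(\rho_j-\xi_j)U_j\ge c'\Lambda^2
\]
with $c'>0$. For $\tau>0$, the function $\Lambda-\tau|x|^2$ attains its maximum, and $c'\Lambda^2\le2d\tau$ at the maximum point. Hence $\Lambda(x)\le\tau|x|^2+(2d\tau/c')^{1/2}$ for all $x$. Letting $\tau\to0$ gives $\Lambda\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TF}]
Write the state as $\ell^{-d/2}\Psi(x/\ell)$ with $\ell^{p+d}=N$. Up to the factor $\ell^p$, the energy becomes \eqref{energy} with the fixed couplings $(c_0,c_1,b)$ and with kinetic term $\vn^2|\nabla\Psi|^2$, where $\vn^2=\ell^{-p-2}\to0$. Dividing by $\vn^2$, we see that all the preceding results hold with $-\vn^2\Delta$ in place of $-\Delta$. Below, $y_j,n,s_z,\mu,\lambda,h$ and $H$ refer to the $(f,1-f)$ minimizer $Y$ of this rescaled problem. By Claim \ref{c1} it suffices to prove that $\liminf\lambda>0$ and $H\to0$.

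A fixed test state shows that $\E[Y]\le C$ for $\vn\le1$. For $j=f,1-f$,
\[
(\mu+j\lambda)\|y_j\|_{L^2}^2=\int\big\{\vn^2|\nabla y_j|^2+(V+2c_0n+2jc_1s_z)y_j^2\big\}\,dx,
\]
and $\|y_j\|_{L^2}$ is a fixed positive number. So $\mu$ and $\lambda$ are bounded. Since $\int Vn\,dx\le C$ and $|s_z|\le fn$, there is a fixed ball over which the integral of $s_z$ is at least $M/2$. Proposition \ref{prop:two}(iv) and the Cauchy-Schwarz inequality now give $\liminf\lambda>0$. By Proposition \ref{prop:two}(v), $n$ is uniformly bounded. By \eqref{subharm} it is subharmonic outside a fixed ball, so $n(x)\to0$ as $|x|\to\infty$, uniformly in $\vn$.

Suppose that $h(x_\vn)\ge\eta>0$ along a sequence $\vn\to0$. Then $fn(x_\vn)\ge s_z(x_\vn)\ge\eta/(2c_1)$, so $x_\vn$ is bounded. Pass to a subsequence with $(x_\vn,\mu,\lambda)\to(\bar x,\bar\mu,\bar\lambda)$. The functions $x\mapsto y_j(x_\vn+\vn x)$ are bounded and have locally bounded Laplacians, uniformly in $\vn$. A further subsequence converges in $C^1_{loc}$ to functions $w_j$, $j=f,1-f$.

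We pass to the limit in $L_jy_j=0$ and in $L_j\ge0$. This shows that $(w_f,w_{1-f})$ satisfies the assumptions of Lemma \ref{lem:liouville} with
\[
P(\rho)=(V(\bar x)-\bar\mu)\,n(\rho)-\bar\lambda\,s(\rho)+c_0n(\rho)^2+c_1s(\rho)^2,
\]
where $n(\rho)=\rho_f+\rho_{1-f}$ and $s(\rho)=f\rho_f+(1-f)\rho_{1-f}$. Thus $(w_f^2,w_{1-f}^2)\equiv\xi$. We have $s(\xi)=\lim s_z(x_\vn)>0$, so $\xi_f>0$. Minimality of $\xi$ then gives $\partial_fP(\xi)=0\le\partial_{1-f}P(\xi)$. Therefore
\[
(2f-1)\lim h(x_\vn)=\partial_fP(\xi)-\partial_{1-f}P(\xi)\le0,
\]
a contradiction. Hence $H\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Fix $0<b<\kappa c_1$. By Theorem \ref{thm:main} it suffices to find a trap in which $Y$ is not a ground state. We first find a density at which $(f,1-f)$ states are not optimal, and then obtain the trap by duality. The assumption on $b$ is equivalent to
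\[
g_1\coloneqq2f(2f-1)c_1<g_2\coloneqq4(f^2c_1-b).
\]

\medskip\noindent\emph{Step 1: a one-dimensional weight.}
For a positive step function $\nu$ on a bounded interval $I$ and for $g>0$, let
\[
e_\nu(g)=\sup_{0\ne\theta\in H^1(I;\R)}\frac{\int_I(g\nu^2\theta^2-\nu\theta'^2)\,dx}{\int_I\nu\theta^2\,dx}.
\]
This is a positive increasing function of $g$. We claim that $\nu$ can be chosen with
\begin{equation}\label{nu}
e_\nu(g_2)>2e_\nu(g_1),\qquad N_1\coloneqq\int_I\nu\,dx<M/f .
\end{equation}

For $0<\vn<1$, let $\nu_0$ equal $1$ on $(0,1)$, $\vn^3$ on $(1,2)$, and $\vn$ on $(2,2+\vn^{-2})$. Then $\int\nu_0\ge\vn^{-1}$, $\int\nu_0^2\le3$ and $\int\nu_0^{-1}\le3\vn^{-3}$. Since $\max\theta^2\le2\min\theta^2+2(\int|\theta'|)^2$, we get
\[
\int\nu_0^2\theta^2\,dx\le6\vn\int\nu_0\theta^2\,dx+18\vn^{-3}\int\nu_0\theta'^2\,dx .
\]
Thus $e_{\nu_0}(\vn^3/18)\le\vn^4/3$. The test function $\theta=\min\{1,(2-x)_+\}$ gives $e_{\nu_0}(3\vn^3)\ge\vn^3$.

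Let $r=g_2/g_1>1$, choose an integer $k$ with $r^k\ge54$, and take $\vn<2^{-k}$. If $e_{\nu_0}(rg)\le2e_{\nu_0}(g)$ held for all $g$, we would get $\vn^3\le2^k\vn^4/3$, which is false. So there is $a>0$ with $e_{\nu_0}(ag_2)>2e_{\nu_0}(ag_1)$. The function
\begin{equation}\label{scalenu}
\nu(x)=a\ell^{-2}\nu_0(x/\ell)
\end{equation}
has $e_\nu(g)=\ell^{-2}e_{\nu_0}(ag)$ and $N_1=O(1/\ell)$. It satisfies \eqref{nu} for large $\ell$.

\medskip\noindent\emph{Step 2: the density.}
Put
\[
\lambda=\frac{e_\nu(g_1)}{2f-1},\qquad m_0=\frac{M-fN_1}{1-N_1}\in(0,f),\qquad \varrho=\frac{\lambda}{2c_1m_0}.
\]
By \eqref{nu}, $2f\lambda<e_\nu(g_2)$. Let $\Omega_1=I\times(0,1)^{d-1}$, and let $\Omega_2$ be a cube of volume $(1-N_1)/\varrho$ at positive distance from $\Omega_1$. Let $n_\infty$ equal $\nu(x_1)$ on $\Omega_1$, $\varrho$ on $\Omega_2$, and $0$ elsewhere. Set
\[
K=c_1f^2\int_I\nu^2\,dx+c_1\varrho(1-N_1)m_0^2 .
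\]

Fix bounded neighborhoods $\Omega_1',\Omega_2'$ of $\overline\Omega_1,\overline\Omega_2$ with disjoint closures. Choose uniformly bounded densities $n_i$, supported in $\Omega_1'\cup\Omega_2'$, such that
\[
\sqrt{n_i}\text{ is Lipschitz},\quad \int n_i\,dx=1,\quad n_i\ge n_\infty\text{ on }\Omega_1,\quad n_i\to n_\infty\text{ in }L^1 .
\]
To obtain them, approximate $\sqrt{n_\infty}$ from above and then multiply the part in $\Omega_2'$ by a constant tending to $1$. For a state $\Psi=\sqrt n\,\zeta$ with $|\zeta|=1$, let
\[
\Sp[\Psi]=\int\big\{|\nabla\Psi|^2-|\nabla\sqrt n|^2+c_1|\s|^2+b|\Theta|^2\big\}\,dx .
\]
The difference $\E_b-\Sp$ depends only on $n$. The gradient part of the integrand is nonnegative, and it equals $n|\nabla\zeta|^2$ where $n>0$.

First let $\Psi\in\A_M^{f-1}$ have density $n_i$. Put $\theta=|\zeta_{1-f}|$ and $m=f-(2f-1)\theta^2$, so that $s_z=n_im$. Since $m$ is bounded, we have, uniformly in $\Psi$ as $i\to\infty$,
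\[
\Sp[\Psi]-\lambda M\ge\int_{\Omega_1}\nu|\nabla\theta|^2\,dx+\int\big(c_1n_\infty^2m^2-\lambda n_\infty m\big)\,dx-o(1).
\]
On $\Omega_2$ the last integrand is smallest for $m=m_0$. On $\Omega_1$ it is at least
\[
c_1f^2\nu^2-\lambda f\nu-g_1\nu^2\theta^2+e_\nu(g_1)\nu\theta^2 .
\]
Applying the definition of $e_\nu(g_1)$ on each line parallel to the $x_1$-axis, we obtain
\begin{equation}\label{lowerY}
\Sp[\Psi]\ge K-o(1)\qquad\text{for all }\Psi\in\A_M^{f-1}\text{ with density }n_i .
\end{equation}

Next we construct a better state. Since $2f\lambda<e_\nu(g_2)$, there is a real $\vartheta\in C_c^\infty(\R)$ with
\[
\gamma\coloneqq\int_I\big(g_2\nu^2\vartheta^2-\nu\vartheta'^2-2f\lambda\nu\vartheta^2\big)\,dx>0 .
\]
For small $\tau>0$ let $\Psi_i=\sqrt{n_i}\,\zeta$, where
\[
\zeta=\cos(\tau\vartheta(x_1))\,\e_f+\sin(\tau\vartheta(x_1))\,\e_{-f}\qquad\text{on }\Omega_1' .
\]
On $\Omega_2'$ let $\zeta$ be a constant unit $(f,1-f)$ spinor, chosen so that $\mathcal M[\Psi_i]=M$. This is possible for small $\tau$ and large $i$. Indeed, the required value of $s_z(\zeta)$ tends, as $i\to\infty$, to a number $m_\tau$ with
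\[
(1-N_1)(m_\tau-m_0)=2f\tau^2\int_I\nu\vartheta^2\,dx+O(\tau^4).
\]
Using $2c_1\varrho m_0=\lambda$, we find
\begin{align*}
\lim_{i\to\infty}\Sp[\Psi_i]
&=\int_I\Big\{\tau^2\nu\vartheta'^2+\nu^2\big[c_1f^2-(c_1f^2-b)\sin^2(2\tau\vartheta)\big]\Big\}\,dx\\
&\qquad+c_1\varrho(1-N_1)m_\tau^2\\
&=K-\gamma\tau^2+O(\tau^4).
\end{align*}
Fix a small $\tau$ and then a large $i$, and write $\Psi^\circ=\Psi_i$ and $n^\circ=n_i$. By \eqref{lowerY},
\begin{equation}\label{gap}
\Sp[\Psi^\circ]<\inf\big\{\Sp[\Psi]\;\big|\;\Psi\in\A_M^{f-1},\ |\Psi|^2=n^\circ\big\}.
\end{equation}

\medskip\noindent\emph{Step 3: the trap.}
Take $V=|x|^2$ in $\E_b$, and define on $L^1(\R^d;\R)$
\[
G(n)=\inf\big\{\E_b[\Psi]\;\big|\;\Psi\in\A_M^{f-1},\ |\Psi|^2=n\big\},\qquad\inf\emptyset=+\infty .
\]
The functional $G$ is convex, as one sees by averaging the component densities and using \eqref{linear}. It is lower semicontinuous by the compact embeddings of $\HH$. By the Fenchel-Moreau theorem \cite[Theorem 1.11]{Br}, it is the supremum of its continuous affine minorants.

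By \eqref{gap}, $G(n^\circ)>\E_b[\Psi^\circ]$. So there are $W\in L^\infty$ and $A\in\R$ with
\[
G(n)+\int Wn\,dx\ge A>\E_b[\Psi^\circ]+\int Wn^\circ\,dx\qquad\text{for all }n .
\]
Adding the same constant to $W$ and $A$, we may assume $W\ge0$. In the trap $|x|^2+W$, the state $\Psi^\circ$ has lower energy than every element of $\A_M^{f-1}$. Hence $b^*\ge b$ for this trap, and Theorem \ref{thm:sharp} is proved.\qed

\subsection{Some additional issues}

\subsubsection{The range between $b_*$ and $b^*$}\label{sec:window}

One may ask whether the ground state always passes directly from $Z_b$ to $Y$. It does not.

\begin{prop}
Fix $0<M<f$ and $0<b<fc_1/2$. There are $c_0>0$ and a trap for which neither $Y$ nor $Z_b$ is a ground state.
\end{prop}

\begin{proof}
We use the construction of Section \ref{sec:sharp}. If $\Psi\in\A_M^f$ has density $n_i$, then $s_z\le fn_i$ gives $\int_{\Omega_2}s_z\,dx\ge m_0(1-N_1)-o(1)$. By \eqref{thetatwo} and the Cauchy-Schwarz inequality,
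\begin{align*}
\Sp[\Psi]&\ge\int_{\Omega_2}\big\{(c_1-b/f^2)s_z^2+bn_i^2\big\}\,dx\\
&\ge K+b\varrho(1-N_1)\Big(1-\frac{m_0^2}{f^2}\Big)-c_1f^2\int_I\nu^2\,dx-o(1).
\end{align*}
As $\ell\to\infty$ in \eqref{scalenu}, we have $N_1\to0$ and $m_0\to M$, the number $\ell^2\varrho$ has a positive limit, and $\int_I\nu^2\,dx=O(\ell^{-3})$. So for large $\ell$ the bound \eqref{lowerY} holds on $\A_M^f$ too. We may then assume that \eqref{gap} holds with $\A_M^{f-1}\cup\A_M^f$ in place of $\A_M^{f-1}$.

Take $V=|x|^2+2c_0(\max n^\circ-n^\circ)$. Up to an additive constant, the energy on $\A_M$ is
\[
\int\big\{|\nabla\Psi|^2+|x|^2n+c_1|\s|^2+b|\Theta|^2+c_0(n-n^\circ)^2\big\}\,dx .
\]
Suppose that along a sequence $c_0\to\infty$ there are states in $\A_M^{f-1}\cup\A_M^f$ whose energy is at most that of $\Psi^\circ$. They are bounded in $\B$. A weak limit lies in $\A_M^{f-1}\cup\A_M^f$, has density $n^\circ$, and satisfies $\Sp\le\Sp[\Psi^\circ]$. This is a contradiction.
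\end{proof}

\subsubsection{The situation at $b^*$}

The ground-state energy is the infimum of continuous functions of $b$. Letting $b\downarrow b^*$ in $\E_b[\Psi]\ge\E[Y]$ shows that $Y$ is still a ground state at $b=b^*$. We do not know for which traps there is a second ground state at this value, that is, for which traps the transition is of first order.

\section*{Appendix: Proof of Lemma \ref{lem:spin}}

Put
\[
\Gamma=\sum_{j=-f}^f\big(j^2-f(f-1)\big)|\zeta_j|^2 .
\]
We have to show that $\Gamma\le\sqrt{s_z^2+f^2|\Theta|^2}$ when $s_+=0$.

\medskip\noindent\emph{The case $f=2$.}
Expanding both sides verifies the identity
\begin{align*}
|\s|^2+4|\Theta|^2=\Gamma^2
&+2\big|2(\bar\zeta_2\zeta_0+\bar\zeta_0\zeta_{-2})+\sqrt6\,\bar\zeta_1\zeta_{-1}\big|^2\\
&+2\big|\sqrt6\,(\bar\zeta_2\zeta_1-\bar\zeta_{-1}\zeta_{-2})+\bar\zeta_1\zeta_0-\bar\zeta_0\zeta_{-1}\big|^2,
\end{align*}
and the assertion follows. This identity is the familiar relation that expresses the squared norm of the traceless spin-2 nematic tensor through $|\s|^2$ and $|\Theta|^2$.

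\medskip\noindent\emph{The case $f\ge3$.}
We group the components into vectors of $\C^2$:
\[
z_j=\big(\zeta_j,(-1)^{f-j}\bar\zeta_{-j}\big)\quad(1\le j\le f),\qquad
z_0=\tfrac1{\sqrt2}\big(\zeta_0,(-1)^f\bar\zeta_0\big).
\]
For $z=(z',z'')$ write $D(z)=|z'|^2-|z''|^2$, $T(z)=2z'\overline{z''}$ and $\sigma z=(z',-z'')$. Then $D(z)^2+|T(z)|^2=|z|^4$, and
\[
s_z=\sum_{j=0}^fjD(z_j),\qquad \Theta=\sum_{j=0}^fT(z_j),\qquad s_+=\sum_{j=1}^f\gamma_j\ip{z_j}{\sigma z_{j-1}},
\]
where $\gamma_j=\sqrt{(f+j)(f-j+1)}$ for $j\ge2$ and $\gamma_1=\sqrt{2f(f+1)}$. With $P_j=|z_j|^2$ we also have
\[
\Gamma=fP_f-\sum_{j=0}^{f-1}w_jP_j,\qquad w_j=f(f-1)-j^2\ge f-1 .
\]

We may assume $\Gamma>0$, so that $z_f\ne0$. Let
\[
u=z_f/|z_f|,\qquad A_j=|\ip u{z_j}|^2,\qquad B_j=|\ip u{\sigma z_j}|^2 .
\]
Direct computation gives
\[
D(u)D(z_j)=A_j+B_j-P_j,\qquad \re\big(\overline{T(u)}\,T(z_j)\big)=A_j-B_j .
\]
Since $(D(u),T(u))$ is a unit vector of $\R\times\C$,
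\[
\sqrt{s_z^2+f^2|\Theta|^2}-\Gamma\ \ge\ D(u)s_z+f\re\big(\overline{T(u)}\,\Theta\big)-\Gamma=\sum_{j=0}^fq_j,
\]
where
\[
q_j=(f+j)A_j-(f-j)B_j+(f+j)(f-j-1)P_j .
\]
Here $q_f=0$ and $q_{f-1}=(2f-1)A_{f-1}-B_{f-1}$. For $j\le f-2$, the bound $B_j\le P_j$ gives
\[
q_j\ge r_jP_j,\qquad r_j=f(f-2)-j^2\ge2(f-2)>0 .
\]
If $q_{f-1}\ge0$ there is nothing more to prove. So assume $q_{f-1}<0$. It suffices to show that $B_{f-1}\le\sum_{j\le f-2}q_j$.

We claim that
\begin{equation}\label{link}
\gamma_j^2|\ip{z_j}{\sigma z_{j-1}}|^2\le2w_jP_j\,q_{j-1}\qquad(1\le j\le f-1). \tag{A.1}
\end{equation}
This holds whenever $\gamma_j^2\le2w_jr_{j-1}$. For $j=1$ that condition reads $f+1\le(f^2-f-1)(f-2)$, which is true for $f\ge3$. For $f\ge4$ and $2\le j\le f-1$ we have
\[
\gamma_j^2=w_j+2f+j\le5w_j\le2w_jr_{j-1}.
\]
Only $f=3$, $j=2$ remains, where $\gamma_2^2=10$ and $w_2=2$. In this case $q_1\ge2B_1+4(P_1-B_1)$, and $q_2<0$ gives $A_2<P_2/5$. Decomposing $z_2$ and $\sigma z_1$ along $u$ and its orthogonal complement, we get
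\begin{align*}
|\ip{z_2}{\sigma z_1}|^2
&\le\Big(\sqrt{A_2B_1}+\sqrt{(P_2-A_2)(P_1-B_1)}\Big)^2\\
&\le\Big(\frac{A_2}2+\frac{P_2-A_2}4\Big)q_1\le\frac3{10}P_2\,q_1 .
\end{align*}
Thus \eqref{link} holds in all cases.

Finally we use $s_+=0$. Since $\gamma_f^2=2f$, inequality \eqref{link}, the Cauchy-Schwarz inequality and $\Gamma>0$ give
\begin{align*}
2fP_fB_{f-1}
&=\Big|\sum_{j=1}^{f-1}\gamma_j\ip{z_j}{\sigma z_{j-1}}\Big|^2\\
&\le2\Big(\sum_{j=1}^{f-1}w_jP_j\Big)\Big(\sum_{j=0}^{f-2}q_j\Big)
\le2fP_f\sum_{j=0}^{f-2}q_j .
\end{align*}
Dividing by $2fP_f$ proves the lemma.\qed

\end{document}
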